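\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ass}[prop]{Assumption}
\newtheorem{ques}[prop]{Question}
\numberwithin{equation}{section}

\newcommand{\BE}{{\mathbb{E}}}
\newcommand{\BR}{{\mathbb{R}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\CC}{{\mathcal{C}}}
\newcommand{\CE}{{\mathcal{E}}}
\newcommand{\CP}{{\mathcal{P}}}
\newcommand{\ind}{{\mathbf{1}}}
\newcommand{\om}{{\omega}}
\newcommand{\Om}{{\Omega}}
\newcommand{\si}{{\sigma}}

\begin{document}

\title[Random walk on discrete point processes]{A Short Proof of the
Central Limit Theorem for Random Walk on Discrete Point Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rosenthal's quenched Central Limit Theorem for
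the walk that jumps between coordinate nearest points of a stationary
random subset of $\BZ^d$. One deterministic entropy inequality replaces
the heat kernel bound, the ergodic theorem for free groups and the
sublinearity theorems for the corrector. The proof needs only two moments
of the gaps between points, instead of $2+\epsilon$, and one more
paragraph gives convergence to Brownian motion. Both improvements were
conjectured by Rosenthal.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A quenched Central Limit Theorem (CLT) for a reversible random walk in
random environment is usually proved by adding a corrector $\chi$ to the
position, so that $X_n+\chi(X_n)$ is a martingale. The idea goes back to
\cite{Ko85,KV86}; see \cite{BB07,MP07} for percolation clusters and
\cite{Bi11} for a survey. The difficulty is to show that $\chi(X_n)$ is
of smaller order than $\sqrt n$ in almost every fixed environment.

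For random walks on discrete point processes this was done by Rosenthal
\cite{Ro10}, and in the published version by Berger and Rosenthal
\cite{BR15}. Their proof combines three estimates. The first is a heat
kernel bound, derived from an isoperimetric inequality through a theorem
of Morris and Peres. The second is $E_\om|X_n|\le c(\om)\sqrt n$, derived
from Nash's entropy argument and the Nevo--Stein ergodic theorem. The
third is sublinearity of $\chi$ on average, proved along the axes and then
by induction on the dimension. Kubota \cite{Ku11} built on this proof to
obtain an invariance principle for finitely dependent point processes. For
related walks see \cite{To18}, where Nash's bound on $E_\om|X_n|$ is also a
main step, and \cite{BCKW21}, which allows long jumps but requires all
nearest neighbor edges of $\BZ^d$ to be present.

Our observation is that Nash's argument bounds $E_\om|\phi(X_n)|$ for
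\emph{every} function $\phi$, in terms of the mean square of its gradient
along the walk. By construction, the corrector is a bounded function plus
a function whose gradient is small in this sense. So no separate
sublinearity theorem is needed. We also obtain the entropy lower bound in
Nash's argument directly, with no heat kernel estimate, and we use only
time averages, for which the classical ergodic theorems suffice.

Several ingredients are borrowed. The comparison of entropy with mean
displacement is due to Nash \cite{Na58}; see also \cite{Bs02,Ba04} and
\cite[Section 6]{Ro10}. Entropy increments are used to control gradients
of the transition probabilities in \cite{BDKY15}. Our entropy lower bound
is an entropic form of the Loomis--Whitney argument, based on Han's
inequality. The construction of the corrector by projection is standard
\cite{MP07,Bi11}, and Section \ref{sec:ip} adapts the forward--backward
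decomposition of Lyons and Zheng \cite{LZ88}.

\subsection{The Model}

Let $\Om=\{0,1\}^{\BZ^d}$, with shifts $(\theta_x\om)(y)=\om(x+y)$, and
write $\CP(\om)=\{x:\om(x)=1\}$ and $\CE=\{\pm e_1,\dots,\pm e_d\}$. The
environment is described by a probability measure $Q$ on $\Om$.

\begin{ass}\label{ass:erg}
Each $\theta_{e_i}$ preserves $Q$ and is ergodic, and
$Q(\CP(\om)\neq\emptyset)>0$.
\end{ass}

The event $\Om_0=\{\om(0)=1\}$ then has positive probability. We put
$P=Q(\,\cdot\,|\,\Om_0)$ and write $\BE_P$ for its expectation. By
Birkhoff's theorem, almost surely every half-line of $\BZ^d$ parallel to
an axis meets $\CP(\om)$, and we discard all other environments. For
$e\in\CE$ and $x\in\CP(\om)$ set
\[
f_e(\om)=\min\{k\ge1:\om(ke)=1\},\qquad x^e=x+f_e(\theta_x\om)\,e .
\]
Thus $x^e$ is the next point after $x$ in direction $e$, and
$(x^e)^{-e}=x$. For $\om\in\Om_0$, the walk $(X_n)$ starts at $0$ and moves
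from $x$ to each of the $2d$ points $x^e$ with probability $1/2d$. We
denote its law by $P_\om$, the expectation by $E_\om$, and the set of
points it can reach by $\CC=\CC(\om)$.

\begin{ass}\label{ass:mom}
$\BE_P[f_e^2]<\infty$ for all $e\in\CE$.
\end{ass}

\subsection{Main Results}

\begin{thm}[Central Limit Theorem]\label{thm:clt}
Let $d\ge2$. Under Assumptions \ref{ass:erg} and \ref{ass:mom} there is a
positive definite matrix $D$, determined by $d$ and $P$, such that for
$P$-almost every $\om$ the law of $X_n/\sqrt n$ under $P_\om$ converges to
$N(0,D)$.
\end{thm}

This contains the main theorem of \cite{Ro10} (Theorem 1.10 there), which
assumes $\BE_P[f_e^{2+\epsilon_0}]<\infty$ for some $\epsilon_0>0$. That
second moments suffice is Conjecture 11.4 of \cite{Ro10}. The next result
proves Conjecture 11.6.

\begin{thm}[Invariance principle]\label{thm:ip}
Under the same assumptions, for $P$-almost every $\om$ the process
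$(X_{\lfloor nt\rfloor}/\sqrt n)_{t\ge0}$ converges in law under $P_\om$,
in the Skorokhod topology, to Brownian motion with covariance $D$.
\end{thm}

\textbf{Structure of the paper.} Section \ref{sec:env} records the ergodic
theorems and Section \ref{sec:ent} proves the entropy inequality. The
corrector is constructed and estimated in Section \ref{sec:cor}, and
Section \ref{sec:clt} finishes the proof of Theorem \ref{thm:clt}. Section
\ref{sec:ip} adds what is needed for Theorem \ref{thm:ip}, and Section
\ref{sec:q} poses a question. We quote only textbook results. Throughout,
$|\cdot|$ is the Euclidean norm and $C$ is a constant that depends only on
$d$ and may change from line to line.

\section{The Environment Along The Walk}\label{sec:env}

This section is standard; compare \cite[Section 3]{BB07}. Define the
induced shifts $\si_e\om=\theta_{f_e(\om)e}\,\om$ on $\Om_0$. Then
$\om_k=\theta_{X_k}\om$ is a Markov chain with transition operator
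$\Lambda g=\frac1{2d}\sum_e g\circ\si_e$.

\begin{lem}\label{lem:erg}
Each $\si_e$ preserves $P$ and has inverse $\si_{-e}$. If $g\in L^1(P)$,
then for $P$-almost every $\om$,
\begin{align}
\frac1n\sum_{k=0}^{n-1}g(\om_k)&\longrightarrow\BE_P[g]
\qquad P_\om\text{-almost surely},\label{eq:birkhoff}\\
\frac1n\sum_{k=0}^{n-1}E_\om[g(\om_k)]&\longrightarrow\BE_P[g].
\label{eq:hopf}
\end{align}
\end{lem}

\begin{proof}
The shift $\theta_{ke}$ preserves $Q$ and maps $\Om_0\cap\{f_e=k\}$
bijectively onto $\Om_0\cap\{f_{-e}=k\}$. Summing over $k$ gives the first
claim, so $P$ is invariant for $\Lambda$.

Suppose $\Lambda\ind_B=\ind_B$ almost surely, and fix $e$. Then
$\ind_B\circ\si_e=\ind_B$ almost surely. So the function
$\om\mapsto\ind_B(\theta_{f_e(\om)e}\,\om)$ on $\Om$ is almost surely
$\theta_e$-invariant, hence constant. It agrees with $\ind_B$ on $\Om_0$,
so $P(B)\in\{0,1\}$. Thus the chain is ergodic. For any Markov chain with
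an ergodic invariant probability, \eqref{eq:birkhoff} is Birkhoff's theorem
and \eqref{eq:hopf} is Hopf's ergodic theorem; see
\cite[Chapter 2]{HL03}.
\end{proof}

\section{Entropy And Displacement}\label{sec:ent}

In this section $\om$ is fixed and no assumption on $Q$ is used. Since
$X_n$ takes finitely many values, all expectations are finite sums. For a
real or vector valued function $\phi$ on $\CC$ define nonnegative
quantities by
\begin{gather*}
|\nabla\phi|^2(x)=\sum_{e\in\CE}|\phi(x^e)-\phi(x)|^2,\qquad
a_k(\phi)^2=E_\om\big[|\nabla\phi|^2(X_k)\big],\\
[\phi]^2=\limsup_{n\to\infty}\frac1n\sum_{k=1}^n a_k(\phi)^2 .
\end{gather*}
Let $\iota(x)=x$ be the identity map.

\begin{thm}\label{thm:key}
If $[\iota]$ and $[\phi]$ are finite, then
\[
\limsup_{n\to\infty}\frac{E_\om|\phi(X_n)|}{\sqrt n}\le C\,[\iota]\,[\phi].
\]
\end{thm}

Let $p_k(x)=P_\om(X_k=x)$ and, with $0\log0=0$, put
\[
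H_k=-\sum_xp_k(x)\log p_k(x),\qquad h_k=H_k-H_{k-1},\qquad
R_k=\exp(H_k/d).
\]
One may think of $R_k$ as the radius of the region over which $X_k$ is
spread. The next step of the walk is uniform on $\CE$, and we compare it
with the previous step. When $p_k(x)>0$, let
\begin{gather*}
q_k(x,e)=P_\om(X_{k-1}=x^e\,|\,X_k=x)=\frac{p_{k-1}(x^e)}{2d\,p_k(x)},\\
\tau_k(x)=\sum_{e\in\CE}\Big|q_k(x,e)-\frac1{2d}\Big| .
\end{gather*}
When $p_k(x)=0$, all the $p_{k-1}(x^e)$ vanish and we set $\tau_k(x)=0$.

\begin{prop}\label{prop:ent}
For every $k\ge1$ and every $\phi$:
\begin{enumerate}
\item $E_\om[\tau_k(X_k)^2]\le2h_k$, and in particular $h_k\ge0$.
\item $E_\om\big|E_\om[\phi(X_{k+1})-\phi(X_{k-1})\,|\,X_k]\big|
\le a_k(\phi)\sqrt{2h_k}$.
\item $\sqrt k\le C R_{k-1}$.
\item $R_k\le C(1+E_\om|X_k|)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Pinsker's inequality states that
$(\sum|\mu-\nu|)^2\le2\sum\mu\log(\mu/\nu)$ for probability vectors
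$\mu,\nu$. Apply it to $q_k(X_k,\cdot)$ and the uniform law on $\CE$:
\[
\tfrac12E_\om[\tau_k(X_k)^2]\le
E_\om\log\frac{p_{k-1}(X_{k-1})}{p_k(X_k)}=h_k .
\]

(2) On $\{X_k=x\}$ the conditional expectation equals
\[
\sum_{e\in\CE}\Big(\frac1{2d}-q_k(x,e)\Big)\big(\phi(x^e)-\phi(x)\big),
\]
which has norm at most $\tau_k(x)|\nabla\phi|(x)$. Now use Cauchy--Schwarz
and (1).

(3) Write $p=p_{k-1}$ and $Y=X_{k-1}$, and fix $e=e_i$. The triangle
inequality gives $|p(y^{-e})-p(y^e)|\le2d\,p_k(y)\tau_k(y)$ for $y\in\CC$.
Let $\ell$ be a line parallel to $e$. From any point of $\ell\cap\CC$, move
along $\ell$ two points at a time until $p$ vanishes. Telescoping gives
$\max_\ell p\le2d\sum_{y\in\ell\cap\CC}p_k(y)\tau_k(y)$. Summing over these
lines and using (1),
\[
\sum_\ell\max_\ell p\le2d\,E_\om[\tau_k(X_k)]\le2d\sqrt{2h_k}.
\]
Let $L_i$ be the line through $Y$ parallel to $e_i$. By Jensen's
inequality, the conditional entropy of $Y$ given $L_i$ satisfies
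\[
\exp\big(-H(Y\,|\,L_i)\big)\le E_\om\Big[\frac{p(Y)}{p(L_i)}\Big]
\le\sum_\ell\max_\ell p\le 2d\sqrt{2h_k}.
\]
By the chain rule, and because conditioning reduces entropy,
\[
H_{k-1}=\sum_{i=1}^dH(Y_i\,|\,Y_1,\dots,Y_{i-1})
\ge\sum_{i=1}^dH(Y\,|\,L_i).
\]
The last two displays give $1/R_{k-1}\le2d\sqrt{2h_k}$. Therefore
\[
R_k^2-R_{k-1}^2=R_{k-1}^2\big(\exp(2h_k/d)-1\big)
\ge\frac2d\,h_kR_{k-1}^2\ge\frac1{4d^3}.
\]
Since $R_0=1$, it follows that $R_{k-1}^2\ge k/(4d^3)$.

(4) Let $r=1+E_\om|X_k|$. By Jensen's inequality and
$|x|\ge\frac1d\sum_i|x_i|$,
\[
H_k-1\le E_\om\log\frac{\exp(-|X_k|/r)}{p_k(X_k)}
\le\log\sum_{x\in\BZ^d}\exp(-|x|/r)\le d\log(1+2dr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Put $b(\phi)=|\phi(0)|+E_\om|\phi(X_1)|$ and
$S_n(\phi)=\sum_{k=1}^na_k(\phi)\sqrt{2h_k}$. Apply (2) to the function
$|\phi|$, for which $a_k(|\phi|)\le a_k(\phi)$, and telescope in steps of
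two:
\begin{equation}\label{eq:tel}
E_\om|\phi(X_n)|\le b(\phi)+S_n(\phi).
\end{equation}
We estimate $S_n(\phi)$ by Cauchy--Schwarz with weights $\sqrt k$. By (3),
\[
\sum_{k=1}^n\sqrt k\,h_k\le C\sum_{k=1}^nR_{k-1}h_k
\le Cd\sum_{k=1}^n(R_k-R_{k-1})\le Cd\,R_n .
\]
If $A>[\phi]$, the partial sums of $a_k(\phi)^2-A^2$ are bounded above by
some $B<\infty$. Summation by parts then gives
\[
\sum_{k=1}^n\frac{a_k(\phi)^2}{\sqrt k}\le2A^2\sqrt n+B .
\]
Hence, for all large $n$,
\begin{equation}\label{eq:S}
S_n(\phi)\le CA\,n^{1/4}R_n^{1/2}.
\end{equation}

First take $\phi=\iota$. Then (4), \eqref{eq:tel} and \eqref{eq:S} give
\[
R_n\le C\big(1+b(\iota)+A\,n^{1/4}R_n^{1/2}\big)
\]
for every $A>[\iota]$ and all large $n$. Dividing by $n^{1/4}R_n^{1/2}$
and using $R_n\ge1$, we find
$\limsup_n n^{-1/4}R_n^{1/2}\le C[\iota]$. Inserting this in \eqref{eq:S}
for a general $\phi$ yields
\begin{equation}\label{eq:Sfinal}
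\limsup_{n\to\infty}\frac{S_n(\phi)}{\sqrt n}\le C\,[\iota]\,[\phi],
\end{equation}
and \eqref{eq:tel} completes the proof.
\end{proof}

\section{The Corrector}\label{sec:cor}

Let $\mathcal H$ be the Hilbert space of functions
$u:\Om_0\times\CE\to\BR^d$ with
$\|u\|^2=\sum_e\BE_P|u(\cdot,e)|^2<\infty$. It contains the functions
\[
v(\om,e)=f_e(\om)\,e\qquad\text{and}\qquad
\partial g(\om,e)=g(\si_e\om)-g(\om),
\]
where $g:\Om_0\to\BR^d$ is bounded and measurable. Let $m$ be the
projection of $v$ onto the orthogonal complement of all such $\partial g$.

\begin{thm}\label{thm:cor}
For $P$-almost every $\om$ there is a function $\Phi:\CC(\om)\to\BR^d$ with
$\Phi(0)=0$ and the following properties.
\begin{enumerate}
\item (Stationary increments) $\Phi(x^e)-\Phi(x)=m(\theta_x\om,e)$ for
$x\in\CC$ and $e\in\CE$.
\item (Harmonicity) $\sum_em(\theta_x\om,e)=0$ for $x\in\CC$.
\item (Negligible corrector) $E_\om|\Phi(X_n)-X_n|=o(\sqrt n)$.
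\end{enumerate}
\end{thm}

\begin{proof}
Since $Q$ is stationary and $\BZ^d$ is countable, a property of $P$-almost
every environment holds almost surely for all $\theta_x\om$,
$x\in\CC(\om)$, at once. Choose bounded $g_j$ such that
$m_j=v+\partial g_j$ converges to $m$ in $\mathcal H$ and almost surely.

(1) The function $\Phi_j(x)=x+g_j(\theta_x\om)-g_j(\om)$ vanishes at $0$,
and $\Phi_j(x^e)-\Phi_j(x)=m_j(\theta_x\om,e)$. These increments converge,
so $\Phi_j$ converges pointwise on $\CC$ to a function $\Phi$ satisfying
(1).

(2) The identity $u(\si_e\om,-e)=-u(\om,e)$ holds for each $u=m_j$, and
hence for $u=m$. As $\si_e$ preserves $P$, for every bounded $g$ we get
\[
0=\langle m,\partial g\rangle
=-2\,\BE_P\Big[g\cdot\sum_em(\cdot,e)\Big].
\]
So $\sum_em(\cdot,e)=0$ almost surely.

(3) By (1) and \eqref{eq:hopf}, almost surely $[\iota]=\|v\|$ and
$[\Phi-\Phi_j]=\|m-m_j\|$ for every $j$. Moreover
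$|\Phi_j(x)-x|\le2\sup|g_j|$ for all $x$. Theorem \ref{thm:key} applied to
$\Phi-\Phi_j$ therefore gives
\[
\limsup_{n\to\infty}\frac{E_\om|\Phi(X_n)-X_n|}{\sqrt n}
\le C\,\|v\|\,\|m-m_j\| .
\]
Now let $j\to\infty$.
\end{proof}

\section{Central Limit Theorem}\label{sec:clt}

We use the martingale CLT in the following form
\cite[Theorem VIII.3.33]{JS03}. Let $(M_n,\mathcal F_n)$ be a square
integrable martingale in $\BR^d$ with $M_0=0$ and increments
$Z_k=M_{k+1}-M_k$. Suppose that, in probability and for every
$\epsilon>0$,
\[
\frac1n\sum_{k<n}E[Z_kZ_k^{T}\,|\,\mathcal F_k]\to D,\qquad
\frac1n\sum_{k<n}E\big[|Z_k|^2\ind_{\{|Z_k|>\epsilon\sqrt n\}}\,\big|\,
\mathcal F_k\big]\to0,
\]
where $D$ is deterministic. Then $(M_{\lfloor nt\rfloor}/\sqrt n)_{t\ge0}$
converges in law to Brownian motion with covariance $D$. In particular
$M_n/\sqrt n$ converges in law to $N(0,D)$.

\begin{proof}[Proof of Theorem \ref{thm:clt}]
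Let $M_n=\Phi(X_n)$. Given $X_0,\dots,X_k$, the increment $Z_k$ equals
$m(\om_k,e)$ with $e$ uniform on $\CE$. So $M_n$ is a martingale under
$P_\om$, by Theorem \ref{thm:cor}(2). By \eqref{eq:birkhoff}, the first
condition above holds for almost every $\om$, with
\[
D=\frac1{2d}\sum_e\BE_P\big[m(\cdot,e)\,m(\cdot,e)^T\big].
\]
Also by \eqref{eq:birkhoff}, for every integer $K$ the upper limit of the
second average is almost surely at most
$\frac1{2d}\sum_e\BE_P[|m(\cdot,e)|^2\ind_{\{|m(\cdot,e)|>K\}}]$, and this
tends to $0$ as $K\to\infty$. Thus $M_n/\sqrt n$ converges in law to
$N(0,D)$. By Theorem \ref{thm:cor}(3), so does $X_n/\sqrt n$.

Finally, each $\partial g(\cdot,e)$ has mean zero, so
$\BE_P[m(\cdot,e)]=\BE_P[f_e]\,e$. Since $f_e\ge1$, Jensen's inequality
gives $z^TDz\ge\frac1{2d}\sum_e(z\cdot e)^2=|z|^2/d$ for $z\in\BR^d$.
\end{proof}

\section{Convergence To Brownian Motion}\label{sec:ip}

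\begin{proof}[Proof of Theorem \ref{thm:ip}]
We strengthen Theorem \ref{thm:key} to a maximal inequality. For $k\ge1$
write $\phi(X_{k+1})-\phi(X_{k-1})=U_k^+-U_k^-+T_k$, where
\begin{align*}
U_k^\pm&=\phi(X_{k\pm1})-E_\om[\phi(X_{k\pm1})\,|\,X_k],\\
T_k&=E_\om[\phi(X_{k+1})-\phi(X_{k-1})\,|\,X_k].
\end{align*}
By the Markov property, the $U_k^+$ are martingale differences, and the
$U_k^-$ are martingale differences in reversed time, for the
$\si$-algebras $\si(X_k,X_{k+1},\dots)$. Since $X_{k\pm1}$ are neighbors of
$X_k$, we have $E_\om|U_k^\pm|^2\le a_k(\phi)^2$. Proposition
\ref{prop:ent}(2) gives $\sum_{k\le n}E_\om|T_k|\le S_n(\phi)$. Sum the
decomposition over even and odd $k$ separately and apply Doob's $L^2$
inequality, writing each partial sum of the $U_k^-$ as a difference of two
sums ending at $n$. This gives
\[
E_\om\max_{l\le n}|\phi(X_l)|\le b(\phi)
+12\Big(\sum_{k=1}^na_k(\phi)^2\Big)^{1/2}+S_n(\phi).
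\]
By \eqref{eq:Sfinal}, the upper limit of the right side divided by
$\sqrt n$ is at most $(12+C[\iota])[\phi]$. Taking $\phi=\Phi-\Phi_j$ and
letting $j\to\infty$, as in Theorem \ref{thm:cor}(3), we obtain
$E_\om\max_{l\le n}|M_l-X_l|=o(\sqrt n)$ for almost every $\om$. The
functional limit theorem for $M$ in Section \ref{sec:clt} therefore passes
to $X$.
\end{proof}

\section{A Further Question}\label{sec:q}

Apart from the symmetry of the walk, Section \ref{sec:ent} uses only that
its vertices lie in $\BZ^d$ and that its edges join consecutive points on
coordinate lines. This suggests trying the method on weighted graphs.

\begin{ques}
Does a weighted form of Theorem \ref{thm:key} give the quenched invariance
principle for stationary ergodic nearest neighbor conductances on $\BZ^d$,
assuming only that the conductances and their reciprocals are integrable?
\end{ques}

\end{document}
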